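\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\leak}{\mathrm{leak}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Testing Small Set Expansion without Loss in Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many degree and neighbor queries are needed to test whether a general graph is a $(k,\phi)$-expander, meaning that no set of volume at most $k$ has conductance below $\phi$. For a graph with $n$ vertices and $m$ edges, the tester of Li and Peng makes $\widetilde O(\sqrt m\,\phi^{-4}\varepsilon^{-2})$ queries and rejects graphs that are $\varepsilon$-far from $(\Theta(\varepsilon k),\widetilde\Theta(\phi^4))$-expanders.

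For every $\mu\in(0,1]$ we give a tester that rejects graphs that are $\varepsilon$-far from $(k,\Theta(\mu\phi^2))$-expanders. It loses nothing in the volume bound and no logarithmic factor in the conductance. It makes $\min\{k,n\}^{1/2+\mu}\mu^{-1}\poly(1/\varepsilon,1/\phi)$ queries. If the average degree $\bar d$ is known up to a constant factor, then $\min\{k,n\}$ improves to $1+k/\bar d$, and we show that $\Omega(\sqrt{k/\bar d})$ queries are necessary. A simpler tester, which loses a constant factor in volume and a factor $\log k$ in conductance, also has square-root running time. These results answer the two questions of Li and Peng on improving their two-sided tester.

The main tool is a procedure that locally removes the places where random walks get trapped. It allows the tester to learn a sparse set to higher and higher accuracy.
\end{abstract}

\section{Introduction}
A graph property tester reads a small part of a graph and decides, with probability at least $2/3$, whether the graph has a given property or is far from every graph that has it. We work with general graphs, without any degree bound, in the \textit{adjacency list} model. Here the tester may ask for the degree of a vertex or for its $i$th neighbor. A graph with $m$ edges is $\varepsilon$-far from a property if at least $\varepsilon m$ edges must be inserted or deleted to attain it.

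The property considered in this paper is \textit{small set expansion}. The volume of a vertex set is the sum of its degrees, and its conductance is the number of edges leaving it divided by its volume. In a $(k,\phi)$-expander, all sets of volume at most $k$ have conductance at least $\phi$. The notion is central to work on unique games~\cite{ABS10} and on local graph partitioning~\cite{KL12,OT12}. The case $k=m$ is ordinary expansion.

Li and Peng~\cite{LP15} gave a tester that accepts $(k,\phi)$-expanders and rejects graphs that are $\varepsilon$-far from $(k^*,\phi^*)$-expanders, where
\[
k^*=\Theta(\varepsilon k),\qquad \phi^*=\Theta\Big(\frac{\phi^4}{\min\{\log(4m/k),\log n\}\cdot\ln k}\Big).
\]
It makes $\widetilde O(\sqrt m\,\phi^{-4}\varepsilon^{-2})$ queries. They improved $\phi^4$ to $\phi^2$ in the \textit{rotation map} model, where a neighbor query also reveals the position of the edge in the neighbor's list. They asked whether a quadratic loss can be achieved with adjacency lists alone, and whether $\sqrt m$ can be replaced by $\sqrt n$. We show that both are possible. We also remove the loss in volume and the logarithmic factors, and make the number of queries independent of the size of the graph.

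\subsection{Our results}
Throughout, graphs are simple, $1\le k\le m$, and $\phi,\varepsilon,\mu\in(0,1]$. Our testers know $n$ but not $m$. They receive a \textit{degree hint}, which is any number $\bar d$ with $\frac12\le\bar d\le\max\{\frac12,\frac{2m}{n}\}$. This is not an extra assumption, because $\bar d=\max\{\frac12,\frac{2k}{n}\}$ is always a valid hint. For this default hint, $k/\bar d=O(\min\{k,n\})$.

\subsubsection{Testers in adjacency list model}
Our main theorem has the same volume bound in the completeness and the soundness conditions.

\begin{theorem}\label{thm:main}
There is an algorithm in the adjacency list model that takes $k,\phi,\varepsilon,\mu,\bar d$ as input and makes
\[
(1+k/\bar d)^{1/2+\mu}\cdot\mu^{-1}\cdot\poly(1/\varepsilon,1/\phi)
\]
queries. With probability at least $2/3$, it accepts if the graph is a $(k,\phi)$-expander, and it rejects if the graph is $\varepsilon$-far from every $(k,\phi^*)$-expander, where $\phi^*=\Theta(\mu\phi^2)$. All implied constants are absolute.
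\end{theorem}

Constant $\mu$ gives $\phi^*=\Theta(\phi^2)$. The choice $\mu=1/\ln(3+k/\bar d)$ gives $\phi^*=\Omega(\phi^2/\log(k+2))$ with $\widetilde O(\sqrt{1+k/\bar d})\cdot\poly(1/\varepsilon,1/\phi)$ queries.

Theorem~\ref{thm:main} bounds queries only. Its tester goes through all subsets of a sample, which takes time exponential in the size of that sample. If we stop the tester after its first phase, we obtain a fast algorithm that already improves on both two-sided testers of~\cite{LP15}.

\begin{theorem}\label{thm:fast}
There is an algorithm in the adjacency list model whose query complexity and running time are
\[
\widetilde O\Big(\sqrt{\min\{k,\,1+k/(\varepsilon\bar d)\}}\cdot\varepsilon^{-1}\phi^{-2}\Big).
\]
With probability at least $2/3$, it accepts if the graph is a $(k,\phi)$-expander, and it rejects if the graph is $\varepsilon$-far from every $(k^*,\phi^*)$-expander, where $k^*=\Theta(k)$ and $\phi^*=\Theta(\phi^2/\log(k+2))$.
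\end{theorem}

\subsubsection{Lower bound}
The dependence on $k/\bar d$ is the right one. In a simple $D$-regular graph, every set of volume at most $D^2/2$ has conductance at least $1/2$, so the range of interest is $k=\Omega(D^2)$.

\begin{theorem}\label{thm:lower}
Let $D\ge200$, $L\ge1$ and $t\ge4$ be integers, and put $n=tL(D+1)$ and $k=2LD(D+1)$. Let $\phi^*\le1/10$ and $\varepsilon\le\phi^*/3$. On $D$-regular graphs with $n$ vertices, distinguishing $(k,1/10)$-expanders from graphs that are $\varepsilon$-far from every $(k,\phi^*)$-expander requires $\Omega(\sqrt{k/D})$ queries, even in the rotation map model.
\end{theorem}

The term $\mu$ in the exponent cannot be dropped either. For $k=m$ and constant degree and $\phi$, Chiplunkar et al.~\cite{CKKMP18} proved that $n^{1/2+\Omega(\phi^*)}$ queries are needed.

\subsubsection{Learning a sparse set}
Counting collisions of random walks detects a sparse set $S$ when its volume is well below $k$. When the volume is close to $k$, our tester \textit{learns} $S$ instead. The indicator of $S$ is approximately a signed combination of a few random walk distributions, and such a combination can be evaluated at a vertex through collisions. This determines $S$ up to an error of volume $\delta k$, for a small constant $\delta$.

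To keep the volume bound exact we need $\delta=O(\phi)$. We get there by a bootstrap. If a $(k,\phi)$-expander has a sparse set of volume at most $(1+\delta)k$, then small subsets of that set expand by $\Omega(\phi/\delta)$, apart from an exceptional part of volume $\delta k$. Much shorter walks therefore suffice. They leave $S$ less often, and the error drops from $\delta$ to $\delta^{5/4}$. The difficulty is that the exceptional part is unknown and can trap the shorter walks. We remove the traps by a random greedy packing of trapped paths, which we call \textit{trimming} and simulate locally.

\subsection{Other related work}
For bounded degree graphs and $k=m$, Goldreich and Ron proved an $\Omega(\sqrt n)$ lower bound~\cite{GR02} and proposed the collision tester~\cite{GR00}. The analyses in~\cite{CS10,KS11,NS10} led to the threshold $\Omega(\mu\phi^2)$ with about $n^{1/2+\mu}$ queries. For general graphs, about $m^{1/2+\mu}$ queries were shown to suffice by Li, Pan and Peng~\cite{LPP11}, using rotation maps. Chiplunkar et al.~\cite{CKKMP18} obtained such a bound with adjacency lists for testing cluster structure, and expected that $n$ could replace $m$. Recent testers handle bounded degree graphs whose components are expanders~\cite{DG25,Mel26} or that contain a large induced expander~\cite{PS26}. These papers do not treat a general volume bound $k$. For that problem we know of no improvement on~\cite{LP15}. The one-sided tester of~\cite{LP15}, built on local partitioning~\cite{KL12,OT12}, has a cost at least linear in $k$ and needs $k^*=k^{1-\Omega(1)}$ to reach $\phi^*=\Omega(\phi^2)$.

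We use several known ideas. Polynomials of the walk matrix that have small coefficients and are divisible by a high power were used for clustering by Kapralov, Kochetkova and Wrzos-Kaminska~\cite{KKW26}, and filters in the Bernstein basis appear in~\cite{Tam26}. Trying all labelings of a sample goes back to Goldreich, Goldwasser and Ron~\cite{GGR98}. Kale, Peres and Seshadhri~\cite{KPS13} studied noisy expanders by watching the walk only on the expanding part (see also~\cite{PS26}). Trimming is a fractional form of the local simulation of greedy matching by Nguyen and Onak~\cite{NO08}, and its cost bound is an analogue of that of Yoshida, Yamamoto and Ito~\cite{YYI09}. We prove the versions that we need.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and gives two basic tools. Section~\ref{sec:tools} develops trimming and learning. The testers are described and analyzed in Section~\ref{sec:tester}, and the lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists what remains open.

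\section{Preliminaries}\label{sec:prelim}
Let $G=(V,E)$, and let $d(x)$ be the degree of $x$. For $S\subseteq V$ we write $\bar S=V\setminus S$ and $\partial S=e(S,\bar S)$, where $e(\cdot,\cdot)$ counts the edges between two sets.

\begin{definition}
$G$ is a \textit{$(k,\phi)$-expander} if it has no isolated vertex and $\partial S\ge\phi\,\vol(S)$ whenever $\vol(S)\le k$. A set $U\subseteq V$ is \textit{$(s,\varphi)$-expanding} if $e(B,U\setminus B)\ge\varphi\,\vol(B)$ for all $B\subseteq U$ with $\vol(B)\le s$. Volumes are measured in $G$.
\end{definition}

Isolated vertices are excluded as in~\cite{LP15}. All functions and walks live on the non-isolated vertices. We put $\ip fg=\sum_xd(x)f(x)g(x)$, $\norm f^2=\ip ff$ and $\vol(f)=\ip f1$. The \textit{density} of a measure $p$ is the function $p(x)/d(x)$.

\subsection{Lazy random walks}
Let $P$ be the matrix of the lazy walk, which stays put with probability $1/2$ and otherwise moves to a random neighbor. For $\tau\ge1$ let
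\[
Q=Q_\tau=(\Id+\tau(\Id-P))^{-1}=\frac1{1+\tau}\sum_{t\ge0}\Big(\frac\tau{1+\tau}\Big)^tP^t .
\]
A step of $Q$ is called a \textit{hop}. It is a lazy walk of geometric length and costs $O(\tau)$ queries in expectation. Both $P$ and $Q$ are stochastic and self-adjoint, with spectrum in $[0,1]$. Moreover $\ip f{(\Id-P)f}=\frac12\sum_{xy\in E}(f(x)-f(y))^2$. Since $\Id-Q\preceq\tau(\Id-P)$,
\begin{equation}\label{eq:leak}
\leak(S):=\ip{\1_S}{Q\1_{\bar S}}=\ip{\1_S}{(\Id-Q)\1_S}\le\tau\,\partial S/2 .
\end{equation}
The identity $(\tau-\tau')Q_{\tau'}Q_\tau=\tau Q_\tau-\tau'Q_{\tau'}$ shows that
\begin{equation}\label{eq:resolvent}
Q_{\tau'}Q_\tau\le2Q_\tau\quad\text{entrywise, if }\tau'\le\tau/2 .
\end{equation}
The next lemma is the usual spectral profile argument~\cite{GMT06}, applied to the walk watched on a set.

\begin{lemma}\label{lem:watch}
Let $U$ be $(s,\varphi)$-expanding with $\varphi\le1$. Start a lazy walk at $x\in U$, and stop it after the $t$th step that ends in $U$. The density $\eta_t$ of its final position satisfies $\norm{\eta_t}^2\le2/s+e^{-\varphi^2t/4}/d(x)$.
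\end{lemma}
\begin{proof}
Let $P_U$ be the matrix of the walk watched on $U$. It is reversible with respect to $d$, its holding probabilities are at least $1/2$, and $d(y)P_U(y,y')\ge1/2$ for each edge $yy'$ inside $U$. Put $g=\max\{\eta_t-1/s,0\}$ and $\Gamma=\sum(g(y)-g(y'))^2$, where the sum is over the edges inside $U$. Then
\[
\norm{\eta_{t+1}}^2=\norm{P_U\eta_t}^2\le\ip{\eta_t}{P_U\eta_t}\le\norm{\eta_t}^2-\Gamma/2 .
\]
The support of $g$ has volume at most $s$. Integrating over the level sets of $g^2$ and using Cauchy--Schwarz gives $\varphi\norm g^2\le\sum|g(y)^2-g(y')^2|\le\sqrt{2\Gamma}\norm g$. Also $\norm g^2\ge\norm{\eta_t}^2-2/s$. Hence $\norm{\eta_{t+1}}^2-2/s\le(1-\varphi^2/4)(\norm{\eta_t}^2-2/s)$. Finally, $\norm{\eta_0}^2=1/d(x)$.
\end{proof}

\subsection{Soft sets}
A \textit{soft set} is a function $f$ with values in $[0,1]$. A \textit{coin} for $f$ is a procedure that, given $x$, returns heads with probability $f(x)$. A \textit{sampler of scale $Y$} for $f$ outputs each $x$ with probability $d(x)f(x)/Y$, and otherwise fails. A \textit{call} to $f$ is one use of either procedure, always with fresh randomness. If we run the sampler for $f$ and flip the coin for $g$ at its output, we see heads with probability $\ip fg/Y$. All volumes and inner products will be estimated in this way.

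\begin{lemma}\label{lem:grow}
Let $g$ have a coin and a sampler of scale $Y$. Let $K$ be a self-adjoint stochastic matrix and $b\ge1$ an integer. Then $f=1-(1-Kg)^b$ has a coin and a sampler of scale $bY$, each using at most $b$ steps of $K$ and $b$ calls to $g$. Moreover $Kg\le f\le bKg$.
\end{lemma}
\begin{proof}
A step of $K$ followed by the coin for $g$ is a coin for $Kg$. The OR of $b$ such coins is a coin for $f$, and the inequalities follow. For the sampler we use the method of~\cite{KLM89}. Sample from $g$ and take a step of $K$, reaching $x$. Choose $i\in\{0,\dots,b-1\}$ uniformly, and output $x$ if $i$ coins for $Kg(x)$ all give tails. With $p=Kg(x)$, the probability of outputting $x$ is $\frac{d(x)p}{bY}\sum_{i<b}(1-p)^i=\frac{d(x)f(x)}{bY}$.
\end{proof}

\section{Bridges, trimming and learning}\label{sec:tools}
Fix a degree threshold $d_0\ge1$, and put
\[
H=\{x:d(x)\ge d_0\},\qquad\kappa=\max\{3,k/d_0\},\qquad r=\lceil\sqrt\kappa\rceil .
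\]
Let $\beta$ be the constant with $2(5\beta)^{1/4}=e^{-15}$. The constructions in this section depend on $\tau\ge1/\beta$ and on an integer $N\ge100$. We set $\lambda=e^{-30N}k$.

A \textit{path} is a sequence $h=(h_0,\dots,h_{2N})$ of vertices. Its weight $w(h)=d(h_0)\prod_iQ(h_i,h_{i+1})$ is invariant under reversal. For a soft set $f$ we write $f(h)=\prod_if(h_i)$. We write $\E_x$ for the expectation over a sequence of hops from $x$.

\begin{center}
\begin{tabular}{|p{0.88\textwidth}|}
\hline
\texttt{Bridge}$(u,x)$
\begin{enumerate}
\item Run $r$ independent walks of $N$ hops from $u$, and $r$ such walks from $x$.
\item If walk $i$ from $u$ and walk $j$ from $x$ end at the same vertex $y\in H$, mark the pair $(i,j)$ independently with probability $\lambda/(r^2d(y))$.
\item If exactly one pair is marked, output the path from $u$ to $x$ formed by its two walks. Otherwise fail.
\end{enumerate}\\
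\hline
\end{tabular}
\end{center}

The marking probability is at most $1$ because $r^2d_0\ge k$. Define the \textit{conflict probability} $c(h)$ as the probability that \texttt{Bridge}$(h_0,h_{2N})$ marks a pair other than $(1,1)$, given that the two first walks are the two halves of $h$. A coin for $c(h)$ costs at most $2rN$ hops. By reversibility and by symmetry among the $r^2$ pairs, each path $h$ from $u$ to $x$ satisfies
\begin{equation}\label{eq:bridge}
\Pr[\texttt{Bridge}(u,x)\text{ outputs }h]=\frac{\lambda\,w(h)}{d(u)d(x)}\,\1_H(h_N)\,(1-c(h)).
\end{equation}

We call $U$ a \textit{spreading set} if it is $(s,\varphi)$-expanding for some $s$ and $\varphi$ with
\begin{equation}\label{eq:spreading}
e^{-N}k\le s\le k,\qquad\varphi\le1,\qquad\beta\tau N\ge20\varphi^{-2}\ln\kappa .
\end{equation}
Given such a set, a vertex $x$ is \textit{inner} if $x\in U$ and $Q\1_{\bar U}(x)\le\beta^2$. A sequence $(x_0,\dots,x_N)$ is \textit{regular} if at least $N/2$ of the terms $x_0,\dots,x_{N-1}$ are inner and the first inner term lies in $H$. The first lemma says that conflicts are rare on paths with regular halves.

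\begin{lemma}\label{lem:conflict}
If $U$ is a spreading set, then for every vertex $x$,
\[
\E_x\big[c(h);\ (h_0,\dots,h_N)\text{ and }(h_N,\dots,h_{2N})\text{ are regular}\big]\le e^{-13N}.
\]
\end{lemma}

The second lemma removes nearly all conflicts from a soft set. It removes little volume if the soft set is close to a spreading set, although it has no access to that set.

\begin{lemma}[Trimming]\label{lem:trim}
Let $f$ be a soft set supported in $H$, with a coin and a sampler. There is a soft set $f'\le f$ with a coin and a sampler of the same scale, each using $e^{O(N)}$ calls to $f$ and $re^{O(N)}$ hops, such that
\begin{enumerate}
\item $\sum_hw(h)c(h)f'(h)\le e^{-11N}\vol(f)$;
\item $\vol(f-f')\le5\ip{f+\beta^{-2}Qf}{\1_{\bar U}}+e^{-N}\vol(f)$ for every spreading set $U$.
\end{enumerate}
\end{lemma}

The third lemma learns a set $X$ with small leak. It is important that the bound~\eqref{eq:out} on the volume outside $X$ does not depend on how much of $X$ is missing from $f'$.

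\begin{lemma}[Learning]\label{lem:learn}
Let $f$ and $f'\ne0$ be as in Lemma~\ref{lem:trim}. Let $\vol(f)\le Z\le e^Nk$, let $1\le\ell\le N$ be an integer, and let $R=\lceil e^{84N}\rceil$. Draw $R$ independent vertices, called anchors, with probabilities proportional to $d(x)f'(x)$. From them one can define soft sets $g_I\le f'$, for $I\subseteq[R]$, with the following properties.
\begin{enumerate}
\item Each $g_I$ has a coin and a sampler of the same scale as that of $f$. These use $e^{O(N)}$ calls to $f$ and $re^{O(N)}$ hops, and the same calls and hops serve all $I$ at once.
\item Fix $X\subseteq V$, and put $\err=e^{-N}Z+64\cdot4^{-\ell}\vol(X)$. With probability at least $1-e^{-N}$ over the anchors, some $I$ satisfies
\begin{align}
\ip{g_I}{\1_{\bar X}}&\le4\ell\,\leak(X)+\err,\label{eq:out}\\
\ip{1-g_I}{\1_X}&\le5\ell\,\big(\ip{1-f'}{\1_X}+\leak(X)\big)+\err.\label{eq:miss}
\end{align}
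\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:conflict}}
We first show that for every $x_0$ and every soft set $a$ with $\vol(a)\le\lambda$,
\begin{equation}\label{eq:smallset}
\E_{x_0}[a(x_N);\ (x_0,\dots,x_N)\text{ is regular}]\le e^{-15N}+N\sqrt{3\lambda/s}.
\end{equation}
Call a hop \textit{productive} if at least $\beta\tau$ of its lazy steps end in $U$. A hop has length at most $2\beta\tau$ with probability at most $(2\beta\tau+1)/(1+\tau)\le3\beta$. If it starts at an inner vertex $x$, the expected number of its positions outside $U$ is $(1+\tau)Q\1_{\bar U}(x)\le2\beta^2\tau$. By Markov's inequality, a hop from an inner vertex is therefore unproductive with probability at most $5\beta$. The probability that at least $N/4$ of the $N$ hops start at inner vertices and are unproductive is at most $2^N(5\beta)^{N/4}=e^{-15N}$.

Suppose that this does not happen and that the sequence is regular. After the first inner term, at least $\beta\tau N/4$ steps end in $U$. By~\eqref{eq:spreading}, this number is at least $t_1=\lceil4\varphi^{-2}\ln\kappa\rceil$. Let $\mathcal A_j$ be the event that the first inner term lies in $H$ and that the $t_1$th such step occurs during hop $j$. Let $\eta_j$ be the density, on $\mathcal A_j$, of the position after that step. It is dominated by a mixture of the densities in Lemma~\ref{lem:watch} with starting vertices in $H$. So $\norm{\eta_j}^2\le2/s+1/(\kappa d_0)\le3/s$. Hop lengths are memoryless, so the rest of hop $j$ is again a hop. Thus
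\[
\E_{x_0}[a(x_N);\mathcal A_j]=\ip{\eta_j}{Q^{N-j+1}a}\le\norm{\eta_j}\norm a\le\sqrt{3\lambda/s}.
\]
Summing over $1\le j\le N$ proves~\eqref{eq:smallset}.

Let $\rho_t(x,y)=Q^t(x,y)/d(y)$. This function is symmetric, and $\vol(\rho_t(x,\cdot))=1$. Union bounds over the pairs $(i,1)$, $(1,j)$ and $(i,j)$ with $i,j\ne1$ give
\[
c(h)\le\min\{1,\lambda\rho_N(h_0,h_N)\}+\min\{1,\lambda\rho_N(h_N,h_{2N})\}+\min\{1,\lambda\rho_{2N}(h_0,h_{2N})\}.
\]
For the first term, apply~\eqref{eq:smallset} to the first half of $h$. For the other two, condition on the first half and apply~\eqref{eq:smallset} to the second half. Since $\lambda/s\le e^{-29N}$, the total is at most $3(e^{-15N}+\sqrt3Ne^{-14.5N})\le e^{-13N}$. \qed

\subsection{Proof of Lemma~\ref{lem:trim}}
Put $L=2N+1$ and $\Delta=e^{11N}$.

\paragraph{The process.} We define when a \textit{copy} of a vertex $x$ is alive during the time interval $[0,\Delta]$. The copy is alive at time $0$ if a coin for $f(x)$ gives heads. It receives \textit{challenges} at the times of a Poisson process of rate $L$. A challenge at time $t$ does the following.
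\begin{itemize}
\item It picks a uniform position $i\in\{0,\dots,2N\}$ and generates a path $h$ with $h_i=x$ by hopping in both directions. Given $i$, the path $h$ has probability $w(h)/d(x)$.
\item It flips a coin for $c(h)$. On heads, it creates fresh independent copies of the $2N$ vertices $h_j$, $j\ne i$. It kills the copy of $x$ if all these copies are alive at time $t$.
\end{itemize}
Times decrease along this recursion, so the expected number of relevant copies at depth $i$ is at most $(L^2\Delta)^i/i!$. The process is therefore well defined. Let $f_t(x)$ be the probability that a copy of $x$ is alive at time $t$. The killing challenges form a Poisson process, so $f_0=f$ and
\[
\dot f_t(x)=-f_t(x)\sigma_t(x),\qquad\text{where}\quad\sigma_t(x)=\frac1{d(x)}\sum_{h,i:\,h_i=x}w(h)c(h)\prod_{j\ne i}f_t(h_j).
\]
Write $\pi_t(h)=w(h)c(h)f_t(h)$, which is non-increasing in $t$. For every function $a$,
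\begin{equation}\label{eq:load}
\ip{f-f_\Delta}a=\int_0^\Delta\sum_h\pi_t(h)\sum_ia(h_i)\,dt .
\end{equation}

\paragraph{The two bounds.} Taking $a=1$ in~\eqref{eq:load} gives $L\Delta\sum_h\pi_\Delta(h)\le\vol(f)$. So Item~1 holds for every $f'\le f_\Delta$.

Now let $U$ be a spreading set, and let $a$ be the indicator of the vertices that are not inner. Then $a\le\1_{\bar U}+\beta^{-2}Q\1_{\bar U}$. We split the sum in $\vol(f-f_\Delta)=L\int_0^\Delta\sum_h\pi_t(h)\,dt$ into two parts. By~\eqref{eq:load}, the paths with $\sum_ia(h_i)>N/2$ contribute at most $(2L/N)\ip fa\le5\ip fa$. Any other path with $f(h)>0$ lies in $H$ and has two regular halves. By Lemma~\ref{lem:conflict} and $f_t(h)\le f(h_0)$, these paths contribute at most $L\Delta e^{-13N}\vol(f)$. Hence
\begin{equation}\label{eq:loss}
\vol(f-f_\Delta)\le5\ip{f+\beta^{-2}Qf}{\1_{\bar U}}+Le^{-2N}\vol(f).
\end{equation}

\paragraph{Local simulation.} To decide whether a group of copies are all alive at time $t$, we first flip their initial coins. We then examine the challenges to all of them together, in increasing order of time, and decide each challenge recursively. We stop at the first death or at time $t$.

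Let $\omega_t(x)$ be $L$ times the expected number of challenges examined in deciding one challenge to $x$ at time $t$, counting that challenge itself. A challenge to a member of a group is examined only if the whole group is still alive. Therefore
\[
\omega_t(x)=L+\frac1{d(x)}\sum_{h,i:\,h_i=x}w(h)c(h)\int_0^t\Big(\prod_{j\ne i}f_u(h_j)\Big)\sum_{j\ne i}\omega_u(h_j)\,du .
\]
Consider the symmetric bilinear form $B_t(a,b)=\sum_h\pi_t(h)\sum_{i\ne j}a(h_i)b(h_j)$. Differentiating the formulas for $\omega_t$ and $\sigma_t$ shows that for every function $a$,
\[
\ip{f_ta}{\dot\omega_t}=B_t(a,\omega_t),\qquad\ip{f_ta}{\dot\sigma_t}=-B_t(a,\sigma_t).
\]
Put $\Phi_t=\ip{f_t}{\sigma_t\omega_t}$. By the symmetry of $B_t$,
\[
\dot\Phi_t=-\ip{f_t}{\sigma_t^2\omega_t}-B_t(\omega_t,\sigma_t)+B_t(\sigma_t,\omega_t)\le0 .
\]
Since $\sigma_0\le L$ and $\omega_0=L$, we get $\Phi_t\le L^2\vol(f)$. Consequently
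\[
\frac{d}{dt}\ip{f_t}{\omega_t}\le B_t(1,\omega_t)=(L-1)\Phi_t\le L^3\vol(f).
\]
Let $\Psi(x)$ be the expected number of challenges examined in deciding whether a copy of $x$ is alive at time $\Delta$. Then $\vol(\Psi)=\int_0^\Delta\ip{f_t}{\omega_t}\,dt\le2L^3\Delta^2\vol(f)$.

The coin for $f'$ runs this simulation, but returns tails as soon as it needs more than $2L^3\Delta^3$ challenges. This defines $f'\le f_\Delta$. Markov's inequality gives $\vol(f_\Delta-f')\le\vol(f)/\Delta$, which together with~\eqref{eq:loss} proves Item~2. Each challenge costs $O(rN)$ hops and at most $2N$ calls to $f$. The sampler for $f'$ samples $x$ from $f$ and keeps it if the coin for $f'(x)$, run with its initial flip set to heads, gives heads. \qed

\subsection{Proof of Lemma~\ref{lem:learn}}
Let $\nu(x)=d(x)f'(x)$, and define the operator $Ka=Q(f'a)$. It is a contraction on $L^1(\nu)$. On $L^2(\nu)$ it is self-adjoint with spectrum in $[0,1]$. Consider the polynomial
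\[
q(y)=y^\ell\sum_{j=2N}^{8N}\binom{8N}jy^j(1-y)^{8N-j}=y^{2N}p(y).
\]
The coefficients $p_t$ of $p$ satisfy $\sum_t|p_t|\le3^{8N}$. Also $|q(y)-y^\ell|\le2^{-\ell}$ on $[0,1]$. This is clear for $y\le1/2$, and for $y\ge1/2$ Hoeffding's inequality bounds the difference by $e^{-N}$. Thus
\begin{equation}\label{eq:filter}
\norm{q(K)\1_X-K^\ell\1_X}_{L^2(\nu)}^2\le4^{-\ell}\vol(X).
\end{equation}

\paragraph{Construction.} Let $\lambda A(u,x)$ be the probability that \texttt{Bridge}$(u,x)$ outputs a path and that coins for $f'$ at its $2N-1$ interior positions all give heads. So $0\le A\le1/\lambda$. For the anchors $u_1,\dots,u_R$, put
\[
a_I=\frac ZR\sum_{i\in I}A(u_i,\cdot),\qquad F_I=p(K)a_I .
\]
To estimate $F_I(x)$, take $\deg p$ hops $x=y_0,y_1,\dots$ and flip a coin for $f'$ at each of $y_1,y_2,\dots$. Let $b_t$ indicate that the first $t$ of these coins give heads. For all $i$ and $t$, generate a bit $b_{i,t}$ with mean $\lambda A(u_i,y_t)$. Then $\frac Z{\lambda R}\sum_tp_tb_t\sum_{i\in I}b_{i,t}$ has mean $F_I(x)$ and absolute value at most $3^{8N}Z/\lambda$. Let $\widehat F_I(x)$ be the average of $R$ independent such estimates, and define
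\[
g_I(x)=f'(x)\cdot\Pr[\widehat F_I(x)>1/2].
\]
A coin or sampler for $g_I$ runs the one for $f'$ and then tests whether $\widehat F_I(x)>1/2$. The queries do not depend on $I$, which proves Item~1.

\paragraph{Accuracy.} Let $a=\sum_{u\in X}\nu(u)A(u,\cdot)$. Since $f'$ is supported in $H$, equation~\eqref{eq:bridge} gives
\[
\nu(x)\big(K^{2N}\1_X-a\big)(x)=\sum_{h:\,h_0\in X,\ h_{2N}=x}w(h)c(h)f'(h).
\]
By Lemma~\ref{lem:trim}, $\norm{K^{2N}\1_X-a}_{L^1(\nu)}\le e^{-11N}Z$.

Choose $I$ at random, including each $i$ independently with probability $\1_X(u_i)\vol(f')/Z$. Over the anchors and $I$, the value $a_I(x)$ has mean $a(x)$ and standard deviation at most $Z/(\lambda\sqrt R)\le e^{-11N}$. Given the anchors and $I$, the standard deviation of $\widehat F_I(x)$ is at most $3^{8N}e^{-11N}$. The operator $p(K)$ has norm at most $3^{8N}$ on $L^1(\nu)$, and $\nu$ has mass at most $Z$. Adding the three errors,
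\[
\E\sum_x\nu(x)\,|\widehat F_I(x)-q(K)\1_X(x)|\le3\cdot3^{8N}e^{-11N}Z\le e^{-2N}Z/8 .
\]
So with probability at least $1-e^{-N}$ over the anchors, there is an $I$ for which the expectation over the estimates alone is at most $e^{-N}Z/8$. Fix this $I$ and put $F=K^\ell\1_X$, which has values in $[0,1]$. Markov's inequality and~\eqref{eq:filter} give
\[
\sum_x\nu(x)\Pr\big[|\widehat F_I(x)-F(x)|>1/4\big]\le\err .
\]
It follows that
\[
\ip{g_I}{\1_{\bar X}}\le4\ip F{\1_{\bar X}}+\err,\qquad
\ip{1-g_I}{\1_X}\le\ip{1-f'}{\1_X}+4\ip{1-F}{\1_X}+\err .
\]
Now $F(x)$ is the probability that $\ell$ hops from $x$ end in $X$ and pass a coin for $f'$ after every hop. The measure $d$ is stationary, so union bounds over the hops give $\ip F{\1_{\bar X}}\le\ell\,\leak(X)$ and $\ip{1-F}{\1_X}\le\ell\,(\leak(X)+\ip{1-f'}{\1_X})$. This proves~\eqref{eq:out} and~\eqref{eq:miss}. \qed

\section{Testers for small set expansion}\label{sec:tester}
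We first collect structural facts about the graphs to be rejected (Section~\ref{subsec:far}) and the graphs to be accepted (Section~\ref{subsec:yes}). The two testers follow in Sections~\ref{subsec:fast} and~\ref{subsec:main}.

\subsection{A property of graphs that are far from small set expanders}\label{subsec:far}
The peeling argument below is that of~\cite{LP15}. We combine it with a direct repair step, and lose nothing in the volume bound.

\begin{lemma}\label{lem:far}
Let $\phi^*\le1/5$. Suppose that $G$ is $\varepsilon$-far from every $(k^*,\phi^*)$-expander and has fewer than $\varepsilon m/4$ isolated vertices. Then there are disjoint sets $S_i$ of total volume at least $\varepsilon m/8$, with $0<\vol(S_i)\le k^*$ and $\partial S_i\le20\phi^*\vol(S_i)$.
\end{lemma}
\begin{proof}
Let $B$ start as the set of non-isolated vertices. While some $S\subseteq B$ has $\vol(S)\le k^*$ and $e(S,B\setminus S)<5\phi^*\vol(S)$, remove $S$ from $B$. At the end let $A=V\setminus B$. The removed sets satisfy $\sum\partial S\le10\phi^*\vol(A)$. So those with $\partial S\le20\phi^*\vol(S)$ carry at least half of $\vol(A)$, and we are done if $\vol(A)\ge\varepsilon m/4$.

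Otherwise $|A|<\varepsilon m/2\le\vol(B)$. Delete the edges inside $A$. Join each vertex of $A$ that is now isolated to one vertex of $B$, using each $x\in B$ at most $d(x)$ times. This takes fewer than $\varepsilon m$ modifications and leaves no isolated vertex. Let primes refer to the new graph, and let $\vol'(S)\le k^*$. Degrees in $B$ have not decreased and have at most doubled, so
\[
\partial'S\ge e(S\cap B,B\setminus S)\ge5\phi^*\vol(S\cap B)\ge\tfrac52\phi^*\vol'(S\cap B).
\]
Since $A$ is now independent, $\vol'(S\cap A)\le\partial'S+\vol'(S\cap B)$. Thus $\vol'(S)\le(1+\frac4{5\phi^*})\,\partial'S\le\partial'S/\phi^*$. The new graph is a $(k^*,\phi^*)$-expander, a contradiction.
\end{proof}

\subsection{Sparse sets in a small set expander}\label{subsec:yes}
In any graph, a soft set that hardly grows under the operation of Lemma~\ref{lem:grow} can be rounded to a sparse set.

\begin{lemma}\label{lem:round}
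Let $g\ne0$ be a soft set, and let $f=1-(1-Qg)^\ell$ with $\ell\ge2$. Suppose that $\vol(f)\le(1+\alpha)\vol(g)$, where $\alpha\le1/8$. Then some $W\subseteq\{Qg>1/3\}$ has $\vol(W)\ge\vol(g)/2$ and $\partial W\le22\alpha\,\vol(g)/\sqrt\tau$.
\end{lemma}
\begin{proof}
Put $F=Qg$ and $\gamma=\alpha\,\vol(g)$. We have $\vol(F)=\vol(g)$ and $f\ge F+F(1-F)$, so $\ip F{1-F}\le\gamma$. Since $\tau(\Id-P)F=g-F$,
\[
\sum_{xy\in E}(F(x)-F(y))^2=\frac2\tau\ip F{g-F}\le\frac{2\gamma}\tau .
\]
Let $W=\{F>\theta\}$ for a uniform $\theta\in[1/3,2/3]$. For every $\theta$, $\vol(W)\ge\ip F{\1_W}\ge\vol(g)-3\gamma\ge\vol(g)/2$. The set $\{1/4\le F\le3/4\}$ has volume at most $16\gamma/3$. An edge with no endpoint in this set can be cut only if $|F(x)-F(y)|\ge1/2$. Using Cauchy--Schwarz for the edges that do meet this set, we get
\[
\E\,\partial W\le3\Big(\sqrt{\frac{16\gamma}3\cdot\frac{2\gamma}\tau}+\frac{4\gamma}\tau\Big)\le\frac{22\gamma}{\sqrt\tau}.\qedhere
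\]
\end{proof}

For the next two lemmas, let $G$ be a $(k,\phi)$-expander. Call $W$ a \textit{cluster} if $\vol(W)>k$ and $\partial W\le\phi k/10$. The closer the volume of a cluster is to $k$, the better it expands inside.

\begin{lemma}\label{lem:prune}
Let $W$ be a cluster with $\vol(W)\le(1+\delta)k$, where $\delta\le1/4$. Then $W$ contains a $(\delta k,\frac\phi{8\delta})$-expanding set $U$ with $\vol(W\setminus U)\le\delta k$. Furthermore, if $k>400/\phi^2$, then $\delta>\phi/16$.
\end{lemma}
\begin{proof}
Start with $U=W$. Repeatedly remove a set $B\subseteq U$ with $\vol(B)\le\delta k$ and $e(B,U\setminus B)<\frac\phi{8\delta}\vol(B)$. Suppose that the removed volume exceeds $\delta k$ at some point. At the first such point it is at most $2\delta k$. Then $k/2\le\vol(U)\le k$ and $\partial U\le\phi k/10+\phi k/4<\phi\,\vol(U)$, which is impossible.

If $\delta\le\phi/16$, apply the first part with $\delta=\phi/16$. Then $U$ is $(\delta k,2)$-expanding, so all its vertices have degree above $\delta k$, and $|U|\le17/\phi$. As $G$ is simple,
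\[
\tfrac{15}{16}k\le\vol(U)\le|U|^2+\vol(W\setminus U)+\partial W\le289/\phi^2+k/16+k/10 .
\]
This implies $k\le400/\phi^2$.
\end{proof}

\begin{lemma}\label{lem:pack}
If $W_1,\dots,W_p$ are clusters with $\vol(W_i\cap W_j)\le k$ for $i\ne j$, then $\vol(\bigcup_iW_i)\ge pk$.
\end{lemma}
\begin{proof}
We have $\phi\,\vol(W_i\cap W_j)\le\partial(W_i\cap W_j)\le\phi k/5$, so $\vol(W_i\cap W_j)\le k/5$. Among the subsets of $W_i$ of volume at least $k/2$, let $C_i$ be an inclusion-minimal minimizer of $\partial$. Since $\partial C_i\le\phi k/10$, we have $\vol(C_i)>k$. So $C_i\setminus C_j$ and $C_j\setminus C_i$ have volume at least $k/2$. The cut function satisfies $\partial(C_i\setminus C_j)+\partial(C_j\setminus C_i)\le\partial C_i+\partial C_j$, so these two sets are minimizers as well. By minimality, $C_i$ and $C_j$ are disjoint.
\end{proof}

\subsection{A fast tester}\label{subsec:fast}
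Let $\delta_0$ be a sufficiently small absolute constant and $\zeta=\delta_0^4$. Let $C$ be a constant that is sufficiently large in terms of $\delta_0$. Put $\xi=\phi$ for Theorem~\ref{thm:main} and $\xi=1$ for Theorem~\ref{thm:fast}, and set
\begin{gather*}
d_0=\max\Big\{1,\frac{\zeta\xi\varepsilon\bar d}{128}\Big\},\qquad\phi^*=\frac{\zeta\mu\phi^2}{40C},\qquad\tau_0=\frac{C\delta_0^{3/2}}{\mu\phi^2},\\
N_*=\lceil\mu\ln\kappa+C\rceil,\qquad T=\lceil512\delta_0^{-3}\rceil N_*,\qquad n_*=\lceil Ce^{N_*}/\varepsilon\rceil .
\end{gather*}
In this subsection we use Section~\ref{sec:tools} with $\tau=\tau_0$ and $N=N_*$. For $v\in H$ define
\[
\chi(v)=\E_v[\1_H(h_N)c(h)],\qquad g_v(x)=\Pr[\texttt{Bridge}(v,x)\text{ outputs a path}].
\]
The soft set $g_v$ has a coin by definition. By~\eqref{eq:bridge} it also has a sampler of scale $\lambda$: generate $h$ from $v$, and output $h_{2N}$ if $h_N\in H$ and the coin for $c(h)$ gives tails.

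\begin{center}
\begin{tabular}{|p{0.88\textwidth}|}
\hline
\texttt{SeedTester}$(G)$
\begin{enumerate}
\item Sample $\lceil C/\varepsilon\rceil$ uniform vertices. If one of them is isolated, \textbf{reject}.
\item Repeatedly sample a uniform vertex $v$. If $d_0\le d(v)\le2\sqrt k$, keep it as a \textit{seed} with probability $d(v)/(2\sqrt k)$. Stop after $n_*$ seeds or $\lceil n_*\sqrt k/\bar d\rceil$ trials, whichever comes first.
\item For each seed $v$, estimate $\chi(v)$ with additive error $e^{-13N}$. If an estimate exceeds $2e^{-13N}$, \textbf{reject}.
\item Output \textbf{accept}.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

With $e^{O(N)}\log(2/\varepsilon)$ samples per seed, all estimates are accurate with probability at least $0.99$. Step~2 makes $O(n_*\sqrt\kappa)$ queries, since $d_0\le2\bar d$ and $\bar d\ge1/2$.

Call $S$ a \textit{witness} if
\[
0<\vol(S)\le k,\qquad\partial S\le20\phi^*\vol(S),\qquad\vol(S\setminus H)\le\zeta\xi\,\vol(S)/4 .
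\]
For a witness $S$, let $S'=S\cap H$, and let $M$ be the operator $Ma=\1_{S'}Q(\1_{S'}a)$. It is self-adjoint with spectrum in $[0,1]$. A vertex $v$ is \textit{good} for $S$ if $M^{2N+T}1(v)\ge e^{-N}$.

\begin{lemma}\label{lem:seed}
\begin{enumerate}
\item If $G$ is a $(k,\phi)$-expander, then $\chi(v)\le e^{-13N}$ for all $v\in H$.
\item Let $G$ be $\varepsilon$-far from every $(k^*,\phi^*)$-expander, where $k^*\le k$. With probability at least $0.99$, either Step~1 rejects or some seed is good for a witness of volume at most $k^*$.
\item If $v$ is good for a witness and $\chi(v)\le3e^{-13N}$, then $\vol(M^Tg_v)\ge e^{-32N}k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Item~1, $V$ is a spreading set with $s=k$ and $\varphi=\phi$, and every vertex is inner. If $h_0,h_N\in H$, then both halves of $h$ are regular. So Lemma~\ref{lem:conflict} applies.

For Item~2, suppose first that $m<n/4$ or that there are at least $\varepsilon m/4$ isolated vertices. Then at least $\varepsilon n/16$ vertices are isolated, and Step~1 rejects with probability at least $0.99$. Otherwise $\bar d\le2m/n$, so $\vol(\bar H)\le\zeta\xi\varepsilon m/64$. Among the sets of Lemma~\ref{lem:far}, those that are not witnesses then have total volume at most $\varepsilon m/16$. This leaves disjoint witnesses of total volume at least $\varepsilon m/16$.

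Fix one of them, $S$, and let $A=\{x\in S':d(x)\le2\sqrt k\}$. The set $S$ spans at least $0.49\,\vol(S)$ edges. Its vertices of degree above $2\sqrt k$ span at most $\vol(S)^2/(8k)\le\vol(S)/8$ edges. Hence $\vol(A)\ge0.36\,\vol(S)-\vol(S\setminus H)\ge\vol(S)/4$. By~\eqref{eq:leak},
\[
\ip{\1_{S'}}{(\Id-M)\1_{S'}}=\leak(S')\le\leak(S)+\vol(S\setminus H)\le\zeta\,\vol(S').
\]
Let $\Pi$ be the spectral projection of $M$ onto $[1-16\zeta,1]$. Then $\norm{(\Id-\Pi)\1_{S'}}^2\le\vol(S')/16\le\vol(A)/4$. Therefore $\ip{\Pi\1_A}{\1_{S'}}\ge\vol(A)/2$, and so $\norm{\Pi\1_A}^2\ge\vol(A)/16$. For $t=2N+T$ we obtain
\[
\ip{\1_A}{M^t1}\ge\ip{\1_A}{M^t\1_A}\ge(1-16\zeta)^t\,\vol(A)/16\ge e^{-N/2}\vol(A)/16\ge2e^{-N}\vol(A).
\]
Thus the good vertices of $A$ have volume at least $e^{-N}\vol(A)$. Summed over the witnesses, this is at least $e^{-N}\varepsilon m/64$. A trial of Step~2 therefore yields a good seed with probability at least $e^{-N}\varepsilon\bar d/(256\sqrt k)$, and a kept vertex is good with probability at least $e^{-N}\varepsilon/128$. The first good seed comes within both limits of Step~2, except with probability $2e^{-C/256}$.

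For Item~3, equation~\eqref{eq:bridge} gives $\vol(M^Tg_v)=\ip{g_v}{M^T1}\ge\lambda(M^{2N+T}1(v)-\chi(v))\ge e^{-2N}\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Run \texttt{SeedTester} with $\xi=1$ and $\mu=1/\ln\kappa$. Then $N=O(1)$ and $\phi^*=\Omega(\phi^2/\log(k+2))$. Let $k^*=e^{-33N}k$. Completeness follows from Item~1 of Lemma~\ref{lem:seed}. If $v$ is good for a witness $S$ of volume at most $k^*$, then $\vol(M^Tg_v)\le\vol(S)<e^{-32N}k$. By Item~3, $\chi(v)>3e^{-13N}$, and Step~3 rejects. So soundness follows from Item~2.

The algorithm makes $\widetilde O(\sqrt\kappa/\varepsilon)$ hops, of expected length $O(\phi^{-2}\log\kappa)$ each. A coin for $c(h)$ only needs the number of pairs that meet at each vertex, which we find by sorting the endpoints. Finally, $\kappa=O(\min\{k,1+k/(\varepsilon\bar d)\})$. We halt and accept if the time exceeds $100$ times the bound on its expectation.
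\end{proof}

If a good seed passes Step~3, it gives us a first, crude cover of a set with small leak. Define
\[
f_v=1-\Big(1-\frac1T\sum_{t<T}Q^tg_v\Big)^{\lceil e^{35N}\rceil}.
\]
By Lemma~\ref{lem:grow}, $f_v$ has a coin and a sampler of scale at most $e^{6N}k$, each using $re^{O(N)}$ hops. In particular $\vol(f_v)\le e^{6N}k$. The next lemma uses a sweep argument in the style of~\cite{ABS10}.

\begin{lemma}\label{lem:start}
If $v$ is good for a witness $S$ and $\chi(v)\le3e^{-13N}$, then there is a set $X\subseteq S\cap H$ such that $\vol(X)\ge e^{-65N}k$, $\leak(X)\le\delta_0^{3/2}\vol(X)$, and $f_v\ge1-\delta_0$ on $X$.
\end{lemma}
\begin{proof}
Let $u_t=M^t(\1_{S'}g_v)$, a soft set supported in $S'$. We have $\norm{u_0}^2\le k$. By Lemma~\ref{lem:seed}, $\norm{u_T}^2\ge\vol(u_T)^2/k\ge e^{-64N}k$. So for some $t<T$, the function $u=u_t$ satisfies $\norm u^2\ge e^{-64N}k$ and
\[
\ip u{Qu}=\ip u{Mu}\ge\norm{Mu}^2\ge(1-64N/T)\norm u^2 .
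\]
Let $X_\theta=\{u^2>\theta\}$ for a uniform $\theta\in[0,1]$. Then $\E\,\vol(X_\theta)=\norm u^2$, and by Cauchy--Schwarz,
\[
\E\,\leak(X_\theta)=\frac12\sum_{x,y}d(x)Q(x,y)|u(x)^2-u(y)^2|\le\sqrt{128N/T}\,\norm u^2\le\tfrac12\delta_0^{3/2}\norm u^2 .
\]
The thresholds with $\theta<e^{-65N}$ or $\vol(X_\theta)<e^{-65N}k$ contribute at most $2e^{-65N}k\le\norm u^2/2$ to the expected volume. So some other threshold gives a set $X$ with $\leak(X)\le\delta_0^{3/2}\vol(X)$. On $X$ we have $Q^tg_v\ge u\ge e^{-33N}$, and hence $f_v\ge1-\exp(-e^{2N}/T)\ge1-\delta_0$.
\end{proof}

\subsection{A tester without loss in volume}\label{subsec:main}
Now let $\xi=\phi$. We first dispose of the case $k\le400/\phi^2$. Here every witness has $\partial S\le20\phi^*k<1$, so it is a union of components. We run Steps~1 and~2 of \texttt{SeedTester} and search from each seed with $O(k)$ queries. We reject if we find a component of volume at most $k$. By Item~2 of Lemma~\ref{lem:seed}, this is a correct tester. From now on, $k>400/\phi^2$.

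The tester works in levels $j=0,1,\dots$, with parameters
\[
\delta_{j+1}=\delta_j^{5/4},\qquad\tau_j=\frac{C\delta_j^{3/2}}{\mu\phi^2},\qquad\ell_j=\lceil10\ln(1/\delta_j)\rceil,
\]
and
\[
(N_j,Z_j,z_j)=\begin{cases}(72N_*,\ e^{6N_*}k,\ e^{-65N_*}k)&\text{if }j=0,\\ (\ell_j+\lceil\mu\delta_j^{1/2}\ln\kappa\rceil,\ 2k,\ k/2)&\text{if }j\ge1.\end{cases}
\]
Level $j$ receives a soft set of volume at most $Z_j$ and looks for a set of volume at least $z_j$. When the level is clear we drop the index $j$, and we put $\alpha=\delta^{0.9}$ and $\eta=\delta^{5/4}/10$. At every level,
\begin{equation}\label{eq:params}
\ell\le N,\qquad Z\le e^Nk,\qquad e^{-N}Z\le\delta^2z,\qquad(2/3)^\ell\le\delta^4 .
\end{equation}
Comparisons between powers of $\delta$ and $\ell$ below hold because $\delta\le\delta_0$ and $\delta_0$ is small.

The algorithm \texttt{SSETester} runs Steps~1--3 of \texttt{SeedTester}, and then runs \texttt{Refine}$(0,f_v)$ for every seed $v$. It accepts if no step rejects. Inside \texttt{Refine}, each volume or inner product stands for an estimate of it with additive error $\delta^2z$.

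\begin{center}
\begin{tabular}{|p{0.88\textwidth}|}
\hline
\texttt{Refine}$(j,f)$
\begin{enumerate}
\item If $j\ge1$ and $\delta\le\phi/16$, \textbf{reject}.
\item Apply Lemma~\ref{lem:trim} to $f\1_H$ to obtain $f'$. If $\vol(f\1_H-f')>\delta^{0.95}z$, \textbf{reject}. If $\vol(f')<z/2$, return.
\item Draw the anchors of Lemma~\ref{lem:learn}, and let $f_I=1-(1-Qg_I)^\ell$. Call $I$ a \textit{candidate} if $\vol(g_I)\ge z/2$ and $\vol(f_I)\le\min\{(1+\alpha)\vol(g_I),(1+\eta)k\}$.
\item If some candidate has $\vol(f_I)<(1-\eta)k$, \textbf{reject}.
\item Choose a maximal family $\mathcal F$ of candidates with $\ip{f_I}{f_J}<(1-\eta)k$ for all distinct $I,J\in\mathcal F$. If $|\mathcal F|>3Z/k$, \textbf{reject}.
\item Run \texttt{Refine}$(j+1,f_I)$ for each $I\in\mathcal F$.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

In the analysis, volumes and inner products denote their true values. As long as the estimates are accurate, every invocation has $\vol(f)\le Z$, so Lemma~\ref{lem:learn} applies.

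\begin{lemma}[Completeness]\label{lem:complete}
If $G$ is a $(k,\phi)$-expander and all estimates are accurate, then \texttt{SSETester} accepts.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:seed}, the steps of \texttt{SeedTester} do not reject. Consider a candidate $I$ at any level $j$. It satisfies
\[
\vol(g_I)\ge z/3,\qquad\vol(f_I)\le(1+2\alpha)\vol(g_I),\qquad\vol(g_I)\le\vol(f_I)\le(1+2\eta)k .
\]
Since $44\alpha/\sqrt\tau\le\phi/20$, Lemma~\ref{lem:round} gives $W_I\subseteq\{Qg_I>1/3\}$ with $\vol(W_I)\ge\vol(g_I)/2$ and $\partial W_I\le\phi\,\vol(g_I)/20$. Its conductance is below $\phi$, so $\vol(W_I)>k$, and $W_I$ is a cluster. By~\eqref{eq:params}, $f_I\ge1-\delta^4$ on $W_I$. Comparing with $\vol(f_I)\le(1+2\eta)k$, we get
\begin{equation}\label{eq:cluster}
\vol(W_I)\le(1+\delta_{j+1})k,\qquad\ip{f_I}{\1_{\bar W_I}}\le\delta_{j+1}k .
\end{equation}
We now check the four steps that can reject.

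\textit{Step 4.} Every candidate has $\vol(f_I)\ge(1-\delta^4)k$, so this step does not reject.

\textit{Step 5.} Distinct $I,J\in\mathcal F$ have $\vol(W_I\cap W_J)\le k$, since otherwise $\ip{f_I}{f_J}\ge(1-2\delta^4)k$. All the sets $W_I$ lie in $\{Qf'>1/3\}$, which has volume at most $3Z$. By Lemma~\ref{lem:pack}, $|\mathcal F|\le3Z/k$.

\textit{Step 1.} At a level $j\ge1$, the input $f$ comes from a candidate at level $j-1$. Let $W$ be its cluster. By~\eqref{eq:cluster} and Lemma~\ref{lem:prune}, $\delta_j>\phi/16$.

\textit{Step 2.} At level $0$, $V$ is a spreading set. By Lemma~\ref{lem:trim} and~\eqref{eq:params}, trimming removes volume at most $\delta^2z$.

At a level $j\ge1$, let $U\subseteq W$ be given by Lemma~\ref{lem:prune}. It is $(s,\varphi)$-expanding with $s=\delta k\ge e^{-N}k$ and $\varphi=\phi/(16\delta)<1$. We have $\tau\ge C/256\ge1/\beta$ and
\[
\tau N\ge C\delta^2\phi^{-2}\ln\kappa=(C/256)\,\varphi^{-2}\ln\kappa .
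\]
So $U$ is a spreading set. By~\eqref{eq:cluster}, $\ip f{\1_{\bar U}}\le2\delta k$. Write $f=1-(1-Q_{\tau_{j-1}}g)^{\ell_{j-1}}$. By Lemma~\ref{lem:grow} and~\eqref{eq:resolvent},
\[
Q_{\tau_j}f\le\ell_{j-1}Q_{\tau_j}Q_{\tau_{j-1}}g\le2\ell_{j-1}Q_{\tau_{j-1}}g\le2\ell_jf .
\]
By Lemma~\ref{lem:trim}, trimming removes volume at most $10(1+2\beta^{-2}\ell)\delta k+\delta^2z\le\delta^{0.95}z/2$. So this step does not reject either.
\end{proof}

For soundness, call $X$ a \textit{target} of \texttt{Refine}$(j,f)$ if, with the parameters of level $j$,
\[
z\le\vol(X)\le k,\qquad\leak(X)\le\delta^{3/2}\vol(X),\qquad\ip{1-f\1_H}{\1_X}\le3\delta\,\vol(X).
\]

\begin{lemma}[Soundness]\label{lem:sound}
Let $X$ be a target of \texttt{Refine}$(j,f)$. Suppose that the estimates are accurate and that the anchors satisfy Item~2 of Lemma~\ref{lem:learn} for $X$. Then either one of Steps~1--5 rejects, or some $I\in\mathcal F$ has $\ip{f_I}{\1_X}\ge(1-\delta_{j+1})k$.
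\end{lemma}
\begin{proof}
Assume that no step rejects. By Step~2, $\ip{1-f'}{\1_X}\le2\delta^{0.95}\vol(X)$. In particular, the procedure does not return there. By~\eqref{eq:params}, $\err\le2\delta^2\vol(X)$. So Lemma~\ref{lem:learn} gives an index set $J$ with
\[
\ip{g_J}{\1_{\bar X}}\le5\ell\delta^{3/2}\vol(X),\qquad\vol(g_J)\ge(1-11\ell\delta^{0.95})\vol(X)\ge(1-\alpha/4)\vol(X).
\]
Since $f_J\le\ell Qg_J$,
\begin{equation}\label{eq:outside}
\ip{f_J}{\1_{\bar X}}\le\ell\big(\leak(X)+\ip{g_J}{\1_{\bar X}}\big)\le6\ell^2\delta^{3/2}\vol(X)\le\eta\,\vol(X)/2 .
\end{equation}
Thus $\vol(f_J)\le(1+\eta/2)\vol(X)$. The estimation error is at most $\delta^2\vol(X)$, so $J$ is a candidate.

If $J\in\mathcal F$, take $I=J$. Step~4 then gives $\vol(f_J)\ge(1-2\eta)k$. If $J\notin\mathcal F$, maximality gives some $I\in\mathcal F$ with $\ip{f_I}{f_J}\ge(1-2\eta)k$. In both cases,~\eqref{eq:outside} yields $\ip{f_I}{\1_X}\ge(1-3\eta)k\ge(1-\delta_{j+1})k$.
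\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first count the queries. Let $\Lambda=\exp(\sum_jN_j)$, where the sum is over $j=0$ and the levels with $\delta_j>\phi/16$. The numbers $\ln(1/\delta_j)$ grow geometrically, and $\sum_j\delta_j^{1/2}=O(1)$. Hence
\[
\Lambda=\kappa^{O(\mu)}\cdot\poly(1/\phi).
\]
At level $j$, one joint call to all the $f_I$ uses $e^{O(N_j)}$ calls to $f$ and $re^{O(N_j)}$ hops. By induction, every call at every level uses $r\Lambda^{O(1)}$ hops. The samplers at level $j$ have scale at most $Z_0\prod_{i\le j}\ell_i\le\Lambda^{O(1)}\delta_j^2z_j$. So an anchor takes $\Lambda^{O(1)}$ calls in expectation, provided that the estimate of $\vol(f')$ was accurate.

By Step~5, each seed causes $\Lambda^{O(1)}$ invocations. Each invocation needs $O(4^R)$ estimates, where $R\le\Lambda^{O(1)}$, and the same queries serve all $I$ and $J$. By Hoeffding's inequality and a union bound, $\Lambda^{O(1)}\log(2/\varepsilon)$ repetitions per invocation make all these estimates accurate with probability at least $0.99$. Up to the first inaccurate estimate, the expected number of queries is therefore at most
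\[
n_*\log(2/\varepsilon)\cdot r\Lambda^{O(1)}\tau_0=\kappa^{1/2+O(\mu)}\cdot\mu^{-1}\cdot\poly(1/\varepsilon,1/\phi).
\]
We halt and accept if the tester exceeds $100$ times this bound. The tester for $k\le400/\phi^2$ obeys the same bound. Since $\kappa=O((1+k/\bar d)/(\varepsilon\phi))$, dividing $\mu$ by an absolute constant gives the stated query complexity.

Completeness follows from Lemma~\ref{lem:complete}. Now let $G$ be $\varepsilon$-far from every $(k,\phi^*)$-expander. With probability at least $0.96$, all estimates are accurate, the query limit is not reached, and the event in Item~2 of Lemma~\ref{lem:seed} occurs. Assume this, and assume that the steps of \texttt{SeedTester} do not reject. Take the first seed $v$ that is good for some witness $S$. By Lemma~\ref{lem:start}, \texttt{Refine}$(0,f_v)$ has a target contained in $S$.

Suppose that an invocation at level $j$ has a target contained in $S$ and does not reject in Steps~1--5. By Lemma~\ref{lem:sound}, unless its anchors fail, it starts an invocation \texttt{Refine}$(j+1,f_I)$ with $\ip{f_I}{\1_S}\ge(1-\delta_{j+1})k$. We follow the first such invocation. If $\delta_{j+1}\le\phi/16$, it rejects. Otherwise $S$ is a target for it. Indeed, $\vol(S)\ge k/2$, and~\eqref{eq:leak} bounds the leak of $S$ at level $j+1$ by $10\tau_{j+1}\phi^*\vol(S)\le\delta_{j+1}^{3/2}\vol(S)$. Moreover,
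\[
\ip{1-f_I\1_H}{\1_S}\le\delta_{j+1}k+\zeta\phi\,\vol(S)/4\le3\delta_{j+1}\vol(S).
\]
Since $\delta_j\to0$, this chain of invocations ends in a rejection. Each invocation in the chain draws fresh anchors, so the probability that any of them fail is at most $\sum_je^{-N_j}<0.01$. The tester thus rejects with probability more than $2/3$.
\end{proof}

\section{A lower bound}\label{sec:lower}
We adapt the birthday argument of Goldreich and Ron~\cite{GR02} to simple graphs of any degree. A \textit{random $L$-lift} of $K_{D+1}$ replaces each base vertex by a fiber of $L$ vertices, and each base edge by an independent uniform perfect matching between two fibers. It is simple and $D$-regular.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G_1$ be a random $tL$-lift, and let $G_2$ be a disjoint union of $t$ independent random $L$-lifts. In both graphs, the vertex names and the orders of the adjacency lists are uniformly random.

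The graph $G_2$ consists of $t$ parts of volume $k/2$. After fewer than $\varepsilon m$ modifications, some part contains fewer than $\varepsilon k/2$ ends of modified edges. Its volume is then at most $k$, and its conductance is below $\varepsilon/(1-\varepsilon)\le\phi^*$. So $G_2$ is $\varepsilon$-far from every $(k,\phi^*)$-expander.

In $G_1$, fix a set of $s=xn$ vertices, where $x\le1/2$. The number of edges inside it is a sum of independent hypergeometric variables, with total mean at most $xsD/2$. The Chernoff bound applies to such sums~\cite{Hoe63}. With $y=x/0.9$, it shows that this number reaches $0.45sD$ with probability at most
\[
(ye^{1-y})^{0.45sD}\le(y^{1/5})^{0.45sD}\le(x^{3/20})^{0.45sD}\le x^{13s}.
\]
There are at most $(e/x)^s\le x^{-3s}$ such sets, and $\sum_{s\ge1}2^{-10s}<0.001$. So with probability at least $0.999$, $G_1$ is an $(m,1/10)$-expander, and hence a $(k,1/10)$-expander.

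Now fix a deterministic algorithm that makes $q$ rotation map queries and never asks about an edge it has already seen. The \textit{ideal oracle} answers each query with a uniform unused name and a uniform index. Its transcript is a forest on at most $2q$ vertices. For $G_1$ or $G_2$, we extend a transcript by recording the \textit{position} of each vertex, that is, its part, its base vertex and its place in the fiber.

In the ideal experiment we assign positions as follows. A root gets a uniform position. A child gets its parent's part and an independent uniform place in the fiber. Its base vertex is uniform among those not used by the parent or by the parent's known neighbors.

Consider an extended transcript in which all positions are distinct. Its real probability is at least its ideal probability. Indeed, the base vertices of children, the names and the indices have the same conditional laws in both experiments. Each remaining real choice is uniform on a subset of the ideal choices, and this subset contains all the unused ones. So the total variation distance between the real and ideal transcripts is at most the ideal probability that two positions coincide.

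Given the ideal forest, the base vertices on each tree form a uniform locally injective homomorphism to $K_{D+1}$. Along any path they form a uniform non-backtracking walk. Two vertices of the forest therefore have the same base vertex with probability at most $1/(D-1)$, and the same position with probability at most $1/((D-1)L)$. Thus the transcripts on $G_1$ and $G_2$ are both within distance $2q^2/((D-1)L)$ of the ideal transcript. By Yao's principle, $q=\Omega(\sqrt{DL})=\Omega(\sqrt{k/D})$.
\end{proof}

\section{Conclusions}\label{sec:concl}
Small set expansion can be tested in general graphs with no loss in the volume bound and with rejection threshold $\Theta(\mu\phi^2)$, using about $(k/\bar d)^{1/2+\mu}$ degree and neighbor queries. The square-root dependence on $k/\bar d$ is optimal, also in the rotation map model.

Theorem~\ref{thm:main} does not give an efficient running time, and we do not know how much of the loss in Theorem~\ref{thm:fast} is forced by efficiency. We have not optimized the constants or the polynomial dependence on $1/\varepsilon$ and $1/\phi$. The lower bounds above concern constant $\phi$, so they do not show that the quadratic loss in conductance is necessary when $\phi$ is small.

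\end{document}
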